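\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\R}{\mathsf{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist{itemsep=1pt,topsep=2pt}

\title{Top-down updates in search trees of optimal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary search trees with $n$ keys can be kept at height $\lceil\log_2(n+1)+\eps\rceil$ at an amortised constant cost, but the known algorithms that work top-down with a fixed look-ahead lose a constant factor in height.
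We prove that this loss is avoidable.
For each $\eps>0$, we give such an algorithm that guarantees the height $\lceil\log_2(n+1)+\eps\rceil$, runs in worst-case time $\calO(\log n)$, and uses an expected amortised constant number of write operations per update.
No fixed look-ahead allows $\eps$ to tend to~$0$.
\end{abstract}

\section{Introduction}

Since the introduction of AVL trees~\cite{AVL62}, balanced search trees have mainly been compared by three criteria.
Their height is the worst-case cost of a search.
Their number of write operations measures the cost of an update.
Finally, an update should proceed \emph{top-down with a fixed look-ahead}, because it then needs no stack or parent pointers, and locks only a constant number of nodes at a time.

One line of research has settled the first two criteria.
Neighbour trees~\cite{MOS76}, SBB($k$)-trees~\cite{AIKO90} and relaxed $k$-trees~\cite{FJL01} have height about $(1+\eps)\log_2 n$.
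Andersson and Lai~\cite{AL90} reached the height $\lceil\log_2(n+1)+\eps\rceil$, and Fagerberg~\cite{F96,F99} proved that the amortised cost of maintaining it is $\Theta(1/\eps)$.

Another line has dealt with the last two criteria.
Top-down algorithms exist for red-black trees~\cite{GS78}, stratified trees~\cite{OSW85}, weak AVL trees~\cite{HST15} and weight-balanced trees~\cite{J25b}.
Haeupler, Sen and Tarjan~\cite{HST15} believed that AVL trees had none, until Jug\'e~\cite{J25} found one with an amortised constant number of write operations.

As Table~\ref{table} shows, these two lines have not met.
To our knowledge, every published algorithm with a fixed look-ahead guarantees at best a height $c\log_2 n$ for some $c>1$.
Two obstacles make this loss look inevitable:
\begin{enumerate}[label=$\mathsf{O}_\arabic*$:]
\item near-perfect trees are maintained by moving small sub-trees between branches that may part at the root, whereas a top-down pass leaves the root after seeing $\calO(1)$ nodes;
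\item a rebalancing of depth $k$ needs spare room amounting to a fraction of about $2^{-k}$ of the current sub-tree, and keeping that much room at all depths costs a constant factor in height.
\end{enumerate}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
Tree family & Worst-case height & Amortised rebalancing & Top-down\\
\hline
Red-black, weak AVL~\cite{GS78,HST15} & $2\log_2 n$ & $\calO(1)$ & yes\\
Grandchildren-balanced~\cite{J25b} & $1.88\log_2 n$ & $\calO(1)$ & yes\\
AVL~\cite{AVL62,J25} & $1.44\log_2 n$ & $\calO(1)$ & yes\\
Fagerberg's trees~\cite{F99} & $\lceil\log_2(n+1)+\eps\rceil$ & $\calO(1)$ & no\\
\hline
This article & $\lceil\log_2(n+1)+\eps\rceil$ & $\calO(1)$, expected & yes\\
\hline
\end{tabular}
\caption{Guarantees for trees with $n$ keys, for a fixed $\eps>0$. The first three heights are approximate.}
\label{table}
\end{table}

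We show that both obstacles can be overcome, in the model specified in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomised top-down algorithm with a fixed look-ahead such that, for every sequence of insertions and deletions starting from an empty tree:
\begin{enumerate}[label=(\roman*)]
\item after each update, the tree has height at most $\lceil\log_2(n+1)+\eps\rceil$, where $n$ is its current size;
\item each update takes time $\calO(\log n)$;
\item the first $U$ updates perform $\calO(U)$ write operations in expectation, even against an adversary who sees all past random choices.
\end{enumerate}
Properties~(i) and~(ii) hold for all outcomes of the random choices.
For every $\eta>0$, they are also achieved by a deterministic algorithm with an amortised number $\calO(\log^\eta n)$ of write operations.
\end{theorem}

For small $\eps$, the tree thus has the least possible height, except when $n+1$ is just below or equal to a power of two, where it may have one more level.
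The term $\eps$ cannot be removed, however many write operations are allowed.

\begin{proposition}\label{pro:lower}
No top-down algorithm with look-ahead $k$ guarantees the height $\lceil\log_2(n+1)+2^{-k-2}\rceil$.
\end{proposition}

Theorem~\ref{thm:main} is not a practical proposal: its look-ahead and hidden constants depend on $\eps$ and are extremely large.
Our tree is an AVL tree between updates, except while a background task is pending.
We do not know whether~(iii) can be achieved deterministically.

Several ingredients are borrowed.
Our skeletons are a variant of neighbour trees~\cite{MOS76}, and nesting structures of rapidly growing sizes is a known technique~\cite{AT07,GILMN18}.
Always repairing the most damaged block is the strategy of Dietz and Sleator~\cite{DS87} and of Levcopoulos and Overmars~\cite{LO88}.
Storing a stack inside a tree goes back to Schorr and Waite~\cite{SW67}.
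Rotations near the root are known to simulate arbitrary ones~\cite{C02}, even within height $\calO(\log n)$~\cite{BCFL12,CHH26}.
We need two stronger simulations: against $\mathsf{O}_1$, one that loses only an additive constant in height, and against $\mathsf{O}_2$, one that works while the pass keeps descending.

Section~\ref{sec:sota} presents the model and neighbour trees, and proves Proposition~\ref{pro:lower}.
Section~\ref{sec:deep} gives the two simulations.
Section~\ref{sec:blocks} describes our trees, and Section~\ref{sec:TD} presents and analyses the algorithm.

\section{State-of-the-art}\label{sec:sota}

\subsection{Preliminaries}

We mostly use the vocabulary of~\cite{J25}.
Each node $x$ has a key and two children, which may be null nodes, and $\calT(x)$ is the sub-tree rooted at $x$.
The \emph{weight} of a tree is its number of null nodes; the whole tree has weight $N=n+1$.
Its \emph{height} is the largest number of keys on a branch, which is one more than in~\cite{J25}.
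Logarithms are in base~$2$.
The \emph{search path} of a key $\kappa$ turns left at keys that are at least $\kappa$ and right at other keys, until it reaches a null node.

A \emph{cut} is a left-to-right list of disjoint sub-trees that together contain all null nodes.
The remaining nodes are its \emph{ancestors}.
\emph{Rebalancing} the cut means rearranging these ancestors into any other search tree above the same sub-trees.

\subsection{Top-down algorithms}\label{sec:model}

Besides its key and two child pointers, each node has $\calO(1)$ integer fields of $\calO(\log n)$ bits.
The tree also has one \emph{header} of $\log^{\calO(1)}n$ bits.
Neither the fields nor the header contain keys or pointers.

A \emph{top-down algorithm with look-ahead $k$} performs an update with key $\kappa$ in one \emph{pass}.
The pass has $\calO(1)$ registers of $\calO(\log n)$ bits and a \emph{cursor}, which starts at the root.
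Its \emph{window} consists of the nodes at depth less than $k$ below the cursor.
In one \emph{step}, which takes constant time, the pass may read the window, rewrite its fields, and rebalance a cut of the cursor's sub-tree whose ancestors lie in the window.
The cursor then \emph{must} move from the new root of this sub-tree to its child on the search path.

Only the first step has access to the header, and the last step inserts or removes a node in the window.
As in~\cite{J25}, a deleted key that lies above the last window is overwritten with its predecessor, through a pointer saved on the way down.
We count all write operations, including those that are undone later.

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Let $\eps=2^{-k-2}$, let $H$ be large, and build a tree of weight $\lfloor 2^{H-\eps}\rfloor$.
Then, alternately delete the minimum and insert a new maximum.
The height must remain at most $H$, and the weight is always at least $(1-\eps)2^H$.
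Hence, each sub-tree at depth $j\le k$ has weight at least $2^{H-j}-\eps2^H$.

The root can change only during a first step, and the new root $z$ must have had a depth between $1$ and $k-1$.
One side of $z$ then receives both a child of the former root and a former child of $z$.
After the update, this side has weight at least $2^{H-1}+2^{H-k}-2\eps2^H-1>2^{H-1}$, which is impossible.
So the root never changes, although its key is eventually deleted, a contradiction.
\end{proof}

\subsection{Neighbour trees}

Let $b\ge2$.
A \emph{$b$-skeleton} is built in layers over a list of \emph{leaves}, which is layer~$0$.
Layer $j+1$ is a partition of layer $j$ into groups of two consecutive elements (\emph{pairs}) or of one element (\emph{singles}).
We stop at the first layer with only one element; its index is the height of the skeleton.
We require that
\begin{enumerate}[label=(\alph*)]
\item any two singles of a layer are separated by at least $b^2$ pairs, and
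\item the member of a single is not itself a single.
\end{enumerate}

Contracting the singles gives a binary tree whose nodes are the pairs.
If we replace the leaves by AVL trees of the same height $h$, conditions~(a) and~(b) show that we obtain an AVL tree, in which the pairs of layer $j$ have height $h+j$.
By~(b), the depth of each leaf is at least half the height of the skeleton.

\begin{lemma}\label{lem:dense}
If $j\le2b$, any $s$ consecutive elements of layer $j$ lie above more than $(1-1/b)(s-1)2^j$ leaves.
\end{lemma}

\begin{proof}
If these elements include $u$ singles, then $b^2(u-1)\le s-1$.
They have $s'=2s-u$ members, so $s'-1\ge(2-b^{-2})(s-1)$.
We iterate, and observe that $(1-b^{-2}/2)^j\ge1-1/b$.
\end{proof}

In particular, a $b$-skeleton with at most $2^{2b-1}$ leaves has height at most $2b$; all our skeletons will be that small.
If it has more than $2^{b-1}$ and at most $(1-1/b)2^b$ leaves, its height is exactly $b$.

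The next lemma lets us insert, delete, split and concatenate.
It assumes that each node stores its layer and its number of leaves.

\begin{lemma}\label{lem:splice}
Let $S$ and $S'$ be $b$-skeletons.
Consider a list made of a prefix of the leaves of $S$, then $r$ other leaves, then a suffix of the leaves of $S'$.
In time polynomial in $r$ and $b$, one can compute a $b$-skeleton over this list that consists of sub-trees of $S$ and $S'$ and of $\calO(r+b^3)$ new groups.
\end{lemma}

\begin{proof}
Let $g=b^2$.
Layer $j$ will consist of a prefix $U_j$ of layer $j$ of $S$, a list $W_j$ of new elements, and a suffix $V_j$ of layer $j$ of $S'$.
Suppose that it has at least two elements.
To obtain $U_{j+1}$, take the groups of $S$ whose members all lie in $U_j$, and drop the last $2g+4$ of them, or all of them if there are fewer.
Define $V_{j+1}$ symmetrically.
Let $Y$ be the part of layer $j$ that remains uncovered.

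We split $Y$ into pairs and, if $|Y|$ is odd, one single; these groups form $W_{j+1}$.
The single is at position $2g+1$ or $2g+3$ of $Y$ if $U_{j+1}$ is non-empty, and at position $1$ or $3$ otherwise.
By~(a) in layer $j$, one of the two candidates is not a single, and choosing it ensures~(b).

Each non-empty list among $U_{j+1}$ and $V_{j+1}$ leaves at least $2g+4$ elements to $Y$.
Hence, $g$ new pairs lie next to it, which ensures~(a).
Finally, $|W_{j+1}|\le|W_j|/2+\calO(g)$, and there are at most $2b$ layers to build.
\end{proof}

\section{Deep rebalancing with a fixed look-ahead}\label{sec:deep}

\subsection{Overview}

A \emph{shelf} is a cut whose ancestors, now called \emph{separators}, may be arranged in any way.
\emph{Opening} a tree of the shelf replaces it by its two children; its root, which we also call opened, becomes a separator.
\emph{Closing} two consecutive trees is the reverse move.

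A \emph{program} is a Turing machine that can also open and close trees, access the fields of separators and of roots of shelf trees, and compare their keys with $\kappa$.
Each such action, and each transition, is an \emph{instruction}.
While the shelf has $\calO(1)$ trees, one step with a suitable fixed look-ahead can execute any constant number of instructions.
The tape is kept in the header or, if it has $\calO(\log n)$ bits, in the registers.

The \emph{right comb} $\R(A_1,\ldots,A_d)$ is the tree with children $A_1$ and $\R(A_2,\ldots,A_d)$, where $\R(A_d)=A_d$.
Left combs are symmetric.
We can \emph{pour} a right comb into a left comb on the same items with $\calO(d)$ moves: we repeatedly open it, and close each item obtained with the left comb of the previous items.
Left combs are poured symmetrically.

A long program can be run in two ways.
In Section~\ref{sec:many}, it is spread over the first steps of many passes, so its intermediate states must have small height.
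In Section~\ref{sec:one}, it is spread over the steps of one pass, so it must let the cursor descend.

\subsection{Rebalancing over many passes}\label{sec:many}

Pouring a whole comb buries its tallest item and may double the height.
We avoid this by only ever pouring the lower half of a comb.

\begin{lemma}\label{lem:comb}
A tree $\R(A_1,\ldots,A_d,Z)$ of height at most $h$ can be turned into the shelf $(\R(A_1,\ldots,A_d),Z)$ with $\calO(d^2)$ moves, so that the shelf always has $\calO(1)$ trees, all of height at most $h$.
\end{lemma}

\begin{proof}
The trees $A_i$ and $Z$ have heights at most $h-i$ and $h-d$.
Our recursive procedure uses one stack of trees, stored as a right comb at the right end of the shelf.
If $d=1$, one opening suffices.
Otherwise, let $m=\lceil d/2\rceil$.
\begin{enumerate}
\item Recursively separate $\R(A_1,\ldots,A_m)$ from $\R(A_{m+1},\ldots,A_d,Z)$.
\item Pour $A_{m+1},\ldots,A_d$ into a left comb, push $Z$ on the stack, and pour the left comb back to obtain $Z'=\R(A_{m+1},\ldots,A_d)$.
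\item Run the procedure for $\R(A_1,\ldots,A_m,Z')$ backwards. This produces $\R(A_1,\ldots,A_d)$.
\item Pop $Z$.
\end{enumerate}
In the left comb, $A_i$ has depth at most $d-m<i$.
In the right combs on the items $A_i$, no item is deeper than it was initially.
Fewer than $d$ trees are ever stacked on top of $Z$, so its depth in the stack is at most $d$.
Thus, no tree has height above $h$.

A recursive call shares the shelf with the stack only, so there are $\calO(1)$ trees.
The number of moves satisfies $f(d)\le2f(\lceil d/2\rceil)+\calO(d)$.
\end{proof}

\begin{lemma}[Sweep]\label{lem:sweep}
Let $F$ and $F'$ be two shelves, both obtained by closings from the same list $A_1,\ldots,A_r$, whose trees have height at most $h$.
Given their shapes above this list, a program turns $F$ into $F'$ with $r^{\calO(1)}$ instructions, without opening any $A_j$.
At all times, the shelf consists of a prefix of $F'$, then $\calO(1)$ trees of height at most $h$, then a suffix of $F$.
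\end{lemma}

\begin{proof}
After stage $j$, the trees $A_1,\ldots,A_j$ are arranged as in $F'$ with the other items removed, and $A_{j+1},\ldots,A_r$ as in $F$ with the other items removed.
Here, removing an item contracts its parent, which increases no height.

Every tree is a left comb starting with its first item, and a right comb ending with its last item.
So stage $j$ detaches $A_j$ by the mirror image of Lemma~\ref{lem:comb}, and attaches it on its left by running Lemma~\ref{lem:comb} backwards.
It skips the first operation if $A_j$ ends a tree of $F$, and the second if $A_j$ starts a tree of $F'$.
\end{proof}

Now, let $X$ be a sub-tree at depth $d$ in a shelf tree.
Take $F'=F$, with $X$ and the sub-trees hanging from the path to $X$ as the items of that tree, and pause the sweep when $X$ is detached.
The tree has become a shelf $(P,X,Q)$.
Here, $P$ is the right comb of the sub-trees hanging on the left and $Q$ is the left comb of those hanging on the right; either may be absent.
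We say that $X$ is \emph{exposed}.
Finishing the sweep restores the path.
In particular, a program can access any node at depth $d$ with $d^{\calO(1)}$ instructions, under the guarantees of Lemma~\ref{lem:sweep}.

\subsection{Rebalancing in one pass}\label{sec:one}

When $X$ is exposed, we call $P$ and $Q$, together with the $d$ bits that describe the path, a \emph{fuel of length $d$}.
A pass whose search path enters $X$ can \emph{burn} one unit of fuel, as follows.
Suppose that the path starts by turning right.
The pass detaches the first item $A$ of $P$, and makes the separator following $A$ the root, with $A$ on its left and the rest of the shelf on its right.
It then moves right, where it finds a fuel of length $d-1$.
The other case is symmetric.

Burning does not depend on the trees lying between $P$ and $Q$.
The pass can therefore work on $X$ for $d$ steps, while the path above $X$ is being restored.
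We use this time to prepare more fuel.

\begin{lemma}\label{lem:fuel}
Suppose that the search path leads from the cursor to a node $v$ at depth $d=\calO(\log n)$, which can be recognised from its fields.
The pass can run on $\calT(v)$ any program that has at most $d$ instructions, uses $\calO(1)$ shelf trees and ends with one tree.
After $d$ steps, the cursor is at the root of that tree, and the $d$ nodes above it are back in place.
\end{lemma}

\begin{proof}
We use phases $f=1,2,4,\ldots$
Phase $f$ starts with a fuel of length $f$ around the sub-tree $X$ that lay at depth $2f-1$ on the search path.
For $f=1$, one opening provides this fuel.
The phase burns it in $f$ steps.

Meanwhile, we walk down the search path in $X$ for $2f$ levels, or until we meet $v$.
At each level, we open the current tree, and close the child that we leave into a left comb on the left or a right comb on the right.
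We then pour both combs.
This exposes the sub-tree we have reached, and thus provides the next fuel, with $\calO(f)$ moves.

If we have met $v$, then $d<4f$, and we also run the program during this phase.
The last fuel is then burnt with no further work.
In every phase, $\calO(1)$ moves and instructions per step suffice.
\end{proof}

\section{Trees of optimal height}\label{sec:blocks}

\subsection{Blocks}

We choose our constants in the following order.
The integer $C\ge3$ is fixed in Section~\ref{sec:repairs}.
A real number $\gamma\le1/10$ and a power of two $M\ge2$ are fixed in terms of $\eps$ in Section~\ref{sec:verify}.
Then comes a large power of two $b_1\ge M$, and finally the look-ahead.
We set
\[
b_{i+1}=b_i^C,\qquad B_i=2^{b_i},\qquad q_i=b_i^2,\qquad h_i=b_1+\cdots+b_i\le2b_i,
\]
with $q_0=1$ and $h_0=0$.
We write $\poly(b_i)$ for a power of $b_i$ whose exponent depends only on $C$; for instance, $b_{i+5}=\poly(b_i)$.
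We take $b_1$ so large that $\prod_{i\ge1}(1-5/b_i)\ge1-\gamma$, and that the finitely many inequalities of the form $\poly(b_i)\le B_i$ used below hold for all $i$.

A \emph{$0$-block} is a null node.
An \emph{$i$-block} is a $b_i$-skeleton whose leaves are replaced by $(i-1)$-blocks, called its \emph{sub-blocks}.
Their number is its \emph{degree}, and the nodes of its skeleton have \emph{level} $i$.
Our whole tree is an $L$-block, called the \emph{top block}; the other blocks are \emph{inner}.
The tree is \emph{valid} if
\begin{itemize}
\item each inner $i$-block with $i\ge1$ has a degree between $(1-5/b_i)B_i$ and $(1-1/b_i)B_i$, and
\item the top block has a degree between $q_{L-1}$ and $16q_LB_L$.
\end{itemize}

In a valid tree, an inner $i$-block has height exactly $h_i$ and weight between $(1-\gamma)2^{h_i}$ and $2^{h_i}$, and its sub-blocks lie at depth at least $b_i/2$ in it.
The whole tree is an AVL tree of height at most $3b_L$.

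For $\rho\ge h_{L-1}$, the maximal sub-trees of height at most $\rho$ form the \emph{cut at height $\rho$}.
They correspond to one layer of the top skeleton.
By Lemma~\ref{lem:dense} and the choice of $b_1$,
\begin{equation}\label{eq:dense}
\text{any $s$ consecutive trees of this cut have total weight more than $(1-\gamma)(s-1)2^\rho$.}
\end{equation}
Taking $\rho=H-1$ shows that a valid tree of height $H$ satisfies
\begin{equation}\label{eq:height}
(1-\gamma)2^{H-1}<N\le2^H.
\end{equation}

\subsection{Repairs, signals and transactions}\label{sec:repairs}

Let $\theta_i=(1-3/b_i)B_i$.
To \emph{divide} a list of $S\ge q_iB_i/2$ consecutive $(i-1)$-blocks, we split it as evenly as possible into $\lceil S/\theta_i\rceil$ new $i$-blocks.
Their degrees differ from $\theta_i$ by at most $3B_i/q_i$.
Every inner block of level $i\ge1$ is created in this way.

The \emph{age} of such a block $u$ is the sum of the absolute variations of its degree since its creation.
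Its \emph{excess} is $e(u)=\max\{0,\mathrm{age}(u)-B_i/b_i\}$, and $u$ is \emph{worn} if $e(u)>0$.
As long as $e(u)\le B_i/(2b_i)$, the degree of $u$ is within $2B_i/b_i$ of $\theta_i$, as validity requires.

To \emph{repair} an inner $i$-block $u$, we choose $q_i$ consecutive sub-blocks of its parent block, including $u$.
We destroy them and divide the list of their sub-blocks.
The parent block keeps its identity, and its degree changes by at most $q_i$.
By $\calO(q_i)$ applications of Lemma~\ref{lem:splice}, a repair amounts to rebalancing a cut with $b_{i+1}^{\calO(1)}$ trees, and it opens no node of level less than $i$.

Each node stores its level, layer and number of leaves in its skeleton, a \emph{mark} bit and, if it is the root of a block, the age of that block.
A node $x$ of level $m$ also stores a \emph{signal} $\sigma_i(x)$ for each $i\ge1$ such that $m-5\le i<m$.
This is an estimate, possibly out of date, of the largest excess of an $i$-block below $x$.
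For the root $x$ of an inner $i$-block $u$, we set $\sigma_i(x)=e(u)$.
The signals of a block are those of its root.
We use three operations on signals:
\begin{itemize}
\item \emph{recomputing} $x$ sets each of its signals to the larger value found at its children;
\item \emph{raising} $x$ does the same, but only for those signals that this increases;
\item \emph{following} $\sigma_i$ means repeatedly opening the current node and moving to a child with the larger value of $\sigma_i$, until we reach an $i$-block.
\end{itemize}

A \emph{transaction} on an inner $m$-block $v$ is a program that follows at most two paths in $v$, repairs at most three blocks strictly inside $v$, and finally recomputes, bottom-up, all the nodes it has opened.
We implement it with the sweeps of Section~\ref{sec:many}.
It thus uses $\calO(1)$ shelf trees, of height at most $h_m$, and at most $b_m^c$ instructions, for a constant $c$ that does not depend on $C$.
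We fix $C>c$, so that a transaction has at most $b_{m+1}/2$ instructions.

\section{Efficient top-down updates}\label{sec:TD}

\subsection{Overview and complexity analysis}\label{sec:overview}

While $L\le7$, the whole tree fits in the window, and each update rebuilds it in one step.
Starting from the list of null nodes, and for $i=1,2,\ldots$, it divides the current list of $(i-1)$-blocks if this list has more than $8q_iB_i$ elements.
The first list that is not divided forms the top block.
All ages and signals are set to zero.

From now on, assume that $L\ge8$.
We call $\ell=L-5$ the \emph{watched} level.
Blocks below this level are repaired within one pass, by \emph{visits} that rely on Lemma~\ref{lem:fuel}.
The other inner blocks are repaired by a background task, whose \emph{rounds} rely on Lemma~\ref{lem:sweep}.
In both cases, signals tell where a repair is needed.
They may climb only one node per pass, but worn blocks can wait for much longer than this takes.

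We will verify the following statements.
\begin{enumerate}
\item\label{st:excess} The excess of every inner $i$-block is always at most $\poly(b_i)$.
\item\label{st:top} The degree of the top block always lies between $q_{L-1}$ and $16q_LB_L$.
\item\label{st:height} After each update, the height is at most $\lceil\log N+\eps\rceil$.
\item\label{st:writes} The first $U$ updates perform $\calO(U)$ write operations outside visits, and $\calO(U)$ write operations in expectation during visits.
\end{enumerate}

Statements~\ref{st:excess} and~\ref{st:top} imply that the tree remains valid.
We prove them by induction on time, so we may assume that it has been valid so far.
Statement~\ref{st:height} is property~(i) of Theorem~\ref{thm:main}.
It also gives~(ii), since each step descends one level in the tree that results from the update.
Statement~\ref{st:writes} gives~(iii).

\subsection{Low levels: visits}

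For $2\le m\le L-4$, a \emph{visit} of an $m$-block $v$ is the following transaction.
\begin{enumerate}[label=$\mathsf{V}_\arabic*$:]
\item If $m\ge3$ and $\sigma_{m-2}(v)>0$, follow $\sigma_{m-2}$ to an $(m-2)$-block, and repair it if it is worn.
If $m\le L-5$, then also repair its parent block if it is worn.
\item If $m\le L-5$, repair the sub-block of $v$ that lies on the search path if it is worn.
\end{enumerate}

Every pass raises each unmarked node of its search path as it goes through it.
When it uses Lemma~\ref{lem:fuel}, it does so during the walks.

When the cursor arrives at the root of an $(m+1)$-block $y$ with $2\le m\le L-4$, the pass tosses a coin that shows heads with probability $b_{m+1}^{-2}$.
It visits the sub-block $v$ of $y$ that lies on the search path if
\begin{itemize}
\item the coin shows heads, or
\item $m\le L-5$ and $\sigma_{m-1}(y)>0$, this signal being read before $y$ is raised.
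\end{itemize}
Since $v$ lies at depth at least $b_{m+1}/2$ in $y$, Lemma~\ref{lem:fuel} applies.
The visit costs $\calO(b_{m+1})$ write operations, and it is over when the cursor arrives at $v$.
The second rule ensures validity.
The coins only serve to remove signals that would otherwise trigger useless visits forever.

Finally, the cursor reaches a $1$-block, which fits in the window.
Unless the update is redundant, the pass inserts or removes a node there, rebuilds the skeleton and increments the age of the block.

\subsection{High levels: rounds}

Suppose that no round is in progress when an update starts.
If the signal $\sigma_\ell$ of the root is positive, the update starts an \emph{ordinary round}, which is the following program.
\begin{enumerate}[label=$\mathsf{R}_\arabic*$:]
\item Follow $\sigma_\ell$ from the root down to an $(L-2)$-block $X$, and expose $X$.
\item Run the following transaction on $X$.
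Continue following $\sigma_\ell$ down to an $\ell$-block.
Then, for $i=\ell,\ell+1,\ell+2$, repair the $i$-block on this path if it is worn.
\item Restore the path to $X$.
Repair $X$ if it is worn, and then its parent block if it is worn.
\item Recompute and unmark all marked nodes, bottom-up.
\end{enumerate}
Outside $\mathsf{R}_2$, a round marks every node that it opens.
Marked nodes have level at least $L-2$, and their ancestors are marked.
Visits and their fuel only involve levels up to $L-3$, and so they never touch marked nodes.

If the signal $\sigma_\ell$ of the root is zero, but the top degree is outside the \emph{normal range} $[2q_{L-1},8q_LB_L]$, the update starts a \emph{resizing round}.
If the degree is too large, this round divides the list of $(L-1)$-blocks and builds a new top block over the resulting blocks.
If it is too small, the round concatenates the skeletons of all $(L-1)$-blocks into a new top block.
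It then executes $\mathsf{R}_4$ and updates the value of $L$, which is stored in the header.
In the remaining case, no round starts.

\paragraph{Scheduling a round.}
Let $H$ be the height when the round starts, and let $\rho=H-\log M$.
In one step, the round opens all nodes of height more than $\rho$, so that its shelf is the cut at height $\rho$.
It then performs all its accesses and rebalancings by sweeps.
Outside $\mathsf{R}_2$, each sweep goes from the cut at height $\rho$ of a valid tree to that of a valid tree.
The intended arrangement of the separators is recorded in the header, and the last step of the round installs it.

Each update executes one instruction of the round in its first step.
It then arranges the separators as a tree of minimum height, and continues as an ordinary pass.
By Lemmas~\ref{lem:splice} and~\ref{lem:sweep}, a round lasts for at most $\tau_L=\poly(b_L)$ updates.

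Since $\tau_L\le N/10$, inequality~\eqref{eq:height} shows that each valid tree met during the round has height at most $H+1$.
Hence, the shelf always has $\calO(M)$ trees.
Moreover, the top degree of such a tree is at least $q_1\ge M^2$, so the sub-blocks of its top block have height at most $H+1-2\log M\le\rho$.
In particular, \eqref{eq:dense} applies to its cut at height $\rho$.

\paragraph{Interrupting $\mathsf{R}_2$.}
A pass must not enter $X$ while $\mathsf{R}_2$ is under way, because the blocks that supply its fuel may be in pieces.
Such a pass, which is detected at its first step, completes $\mathsf{R}_2$ itself.

The parent block of $X$ lay within one tree of the cut at height $\rho$.
Hence, the combs $P$ and $Q$ that expose $X$ form a fuel of length at least $b_{L-1}/2$, which is at least the length of the transaction.
The pass copies the state of the transaction and the description of the path into its registers.
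When it arranges the separators, it groups $P$, $Q$ and the pieces of $X$ as a single shelf tree.
On reaching that tree, it burns the fuel and executes one remaining instruction per step, and then continues normally inside $X$.
Its first step records in the header that the round will resume at $\mathsf{R}_3$, with the path to $X$ already restored.

Thus, no pass ever sees an unfinished transaction in a block that it enters.

\subsection{How signals travel}

During a round, the words \emph{block}, \emph{ancestor} and \emph{height} refer, in this section, to the valid tree produced by the repairs completed so far.
Marked nodes keep their signals until $\mathsf{R}_4$, and we account for changes at these nodes when they are recomputed.
A \emph{period} is a round, or an update that belongs to no round.

One update completes at most three repairs at each level.
So it adds at most $3q_{i-1}\le b_i$ to the total age of the $i$-blocks.
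When $i\ge L-5$, one period therefore adds at most $\beta_i=b_i\tau_{i+5}$.

A \emph{ghost} of level $i$ is a node whose stored signal $\sigma_i$ is larger than those of both its children.
An \emph{origin} of level $i$ is such a ghost or a worn $i$-block; its \emph{value} is its signal $\sigma_i$.
Following $\sigma_i$ from a node with signal $t>0$ leads, through signals at least $t$, to an origin of value at least $t$.
Repairs destroy worn blocks and recomputations destroy ghosts.
Hence, each ordinary round destroys an origin of level $\ell$, and $\mathsf{V}_1$ destroys an origin of level $m-2$ whenever its condition holds.

Let $o$ be an origin of level $i$ and of value at least $t\ge1$.
Its \emph{$t$-front} is its highest ancestor, possibly $o$ itself, that is joined to $o$ by a path of signals $\sigma_i\ge t$.
The front is \emph{complete} if it is the root of the tree or of an $(i+5)$-block.
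It \emph{advances} when it gains height or becomes complete.

\begin{lemma}\label{lem:front}
While $o$ remains an origin, a complete front stays complete and any other front never loses height.
The latter advances whenever its parent is raised, or is opened by a transaction or a round.
Hence, each front advances at most $3b_{i+5}$ times.
\end{lemma}

\begin{proof}
Raising is harmless, and it extends the path when applied to the parent of the front.
A transaction or a round opens a set of nodes that is closed under taking ancestors within some sub-tree.
Suppose that this set contains a node of the path, or the parent of the front.
Since $o$ survives, the part of the path below the opened nodes keeps its signals.
The bottom-up recomputation then extends it to the root of that sub-tree, or until it is complete.
This sub-tree is either an inner block, whose height does not change, or the whole tree.
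\end{proof}

\begin{lemma}\label{lem:ghost}
Ghosts are created only by visits.
For each level $i$, a visit creates at most one ghost.
When it does, it destroys an origin of level $i$ with a smaller height and at least the same value.
\end{lemma}

\begin{proof}
Raising and ageing create no ghost.
Neither does a round, which recomputes all ancestors of the nodes it changes.
A visit of $v$ can only turn the parent $p$ of the root of $v$ into a ghost, and it must then have lowered $\sigma_i(v)$ from at least $t=\sigma_i(p)$ to less than $t$.
Before the visit, some origin inside $v$ was joined to $v$ by signals at least $t$.
By Lemma~\ref{lem:front}, it has not survived.
\end{proof}

\begin{lemma}\label{lem:lag}
Let $\lambda_i=(3b_{i+5}+2)\beta_i$ and $t\ge1$.
If an $i$-block $u$ has excess at least $t+\lambda_i$, then its $t$-front was complete at the start of some period, past or current, in which level $i$ was watched.
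\end{lemma}

\begin{proof}
Suppose that $e(u)\ge t$, and consider how $u$ can age further without being destroyed.

If $i\ge L-4$, then $u$ ages only through a repair made by a round, and that round also repairs $u$.

If $i\le L-6$, consider an update during which $u$ ages and survives.
It did not age through $\mathsf{V}_1$ in its parent block, which would have repaired it.
So the search path enters $u$.
If the $t$-front of $u$ were at or above the root of the $(i+2)$-block containing $u$, the pass would have visited the parent block of $u$ and destroyed $u$.
Hence, the front is lower, and the pass raises or opens its parent: the front advances.

If $i=L-5$, consider a period during which $u$ ages and survives, and at whose start the front is not complete.
Let $p$ be the parent of the front.
If $p$ is opened by a round or a transaction during this period, the front advances.
Otherwise, consider a pass that makes $u$ age.
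Either its search path enters $u$, or it visits the parent block $v$ of $u$ and opens the path from $v$ to $u$, in which case $p$ lies above $v$.
In both cases, this pass raises $p$, and the front advances.

Now, assume that the conclusion fails.
Count time in updates while $i\le L-6$, and in periods otherwise, so that each unit of time adds at most $\beta_i$ to $e(u)$.
Beyond $t-1$, the excess grows only in the unit in which it reaches $t$, in at most $3b_{i+5}$ units that make the front advance, and in the current unit.
Thus, $e(u)\le t-1+\lambda_i$.
\end{proof}

\subsection{Verifying statements~\ref{st:excess} to~\ref{st:writes} of Section~\ref{sec:overview}}\label{sec:verify}

\paragraph{Statement~\ref{st:excess}.}
Level $i$ stops being watched only at the end of a resizing round.
When that round starts, the signal $\sigma_i$ of the root is zero, so no surviving $i$-block has ever had a complete $1$-front.
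By Lemma~\ref{lem:lag}, all $i$-blocks therefore have excess at most $\lambda_i$ whenever level $i$ is not watched, and also when it becomes watched.
Visits never destroy watched blocks.
So, by Lemma~\ref{lem:ghost}, every ghost of level $i$ has value at most $\lambda_i$.

It remains to consider a time interval during which $i=\ell$.
Let $\mu=10\lambda_i$ and
\[
\Phi=\sum_u\bigl(\exp(e(u)/\mu)-1\bigr),
\]
where $u$ ranges over the $i$-blocks.
Let $E$ be their largest excess at the start of a period.
During that period, ageing adds at most $(\exp(\beta_i/\mu)-1)\exp(E/\mu)\le\exp(E/\mu)/5$ to $\Phi$.

If $E\ge\mu$, let $t=E-\lambda_i>\lambda_i$.
By Lemmas~\ref{lem:front} and~\ref{lem:lag}, the root has a signal $\sigma_i\ge t$, so the period is an ordinary round.
No ghost has value $t$ or more, and visits destroy no origin of such a value.
Hence, the round follows signals at least $t$ down to a block of excess at least $t$, which it destroys.
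This removes at least $\exp(t/\mu)-1\ge\exp(E/\mu)/2$ from $\Phi$, which therefore decreases.

If $E<\mu$, all excesses are at most $2\mu$ at the end of the period, and so $\Phi\le2^{3b_L}\exp(2)$.
This bound also holds at the start of the interval, hence between any two periods.
It follows that no excess ever exceeds $(3b_L+3)\mu+\beta_i=\poly(b_i)$.

\paragraph{Statement~\ref{st:top}.}
Consider a maximal run of consecutive ordinary rounds, which starts at weight $N$.
At that time, the top degree is in the normal range.
There are at most $2N/B_\ell$ watched blocks and fewer nodes above them, hence at most $2N/B_\ell$ ghosts of level $\ell$.
By Lemma~\ref{lem:ghost}, visits do not increase the number of these ghosts.

During the first $r$ rounds of the run, at most $r\beta_\ell b_\ell/B_\ell\le r/2$ newly created $\ell$-blocks become worn.
Each round destroys an origin of level $\ell$, so $r\le4N/B_\ell+r/2$.
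The run therefore lasts for at most $8\tau_LN/B_\ell\le N/10$ updates.
A top block of degree $D$ has weight between $(1-\gamma)D2^{h_{L-1}}$ and $D2^{h_{L-1}}$.
Hence, $D$ changes by a factor of less than $2$ during the run, and it remains between $q_{L-1}$ and $16q_LB_L$.

A resizing round that starts with $L$ levels produces a top degree in $[8q_L,32q_L]$ if it adds a level, and in $[q_{L-1}B_{L-1}/2,2q_{L-1}B_{L-1}]$ if it removes one.
This degree is in the new normal range, which proves the statement.
It is even a factor of $4$ away from both ends of that range.
So, as long as $L\ge8$, the weight changes by a factor of at least $3$ between two resizing rounds.

\paragraph{Statement~\ref{st:height}.}
After an update that leaves a round unfinished, the shelf has $s$ trees of height at most $\rho$.
By Lemma~\ref{lem:sweep}, all but $\calO(1)$ of them belong to two disjoint runs of consecutive trees, each taken from the cut at height $\rho$ of a valid tree.
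By~\eqref{eq:dense}, there is an absolute constant $c'$ such that $s\le N/((1-\gamma)2^\rho)+c'$.
By~\eqref{eq:height}, we have $2^\rho=2^H/M\le3N/M$ throughout the round.
We choose $\gamma$ and $M$ such that
\[
\frac1{1-\gamma}+\frac{3c'}M\le2^\eps.
\]
The height is then at most $\rho+\lceil\log s\rceil=\lceil\log(s2^\rho)\rceil\le\lceil\log N+\eps\rceil$.

After any other update, the tree is valid.
Then, \eqref{eq:height} gives $H-1<\log N+\eps$, and the same bound follows.

\paragraph{Statement~\ref{st:writes}.}
During $U$ updates, at most $Ub_i^2/B_i$ blocks of level $i$ become worn.
By Lemma~\ref{lem:ghost}, each of them starts at most one chain of ghosts of increasing heights, and every ghost belongs to such a chain.
Hence, at most $U\poly(b_i)/B_i$ origins of level $i$ are ever created.
Since $\sum_i\poly(b_i)/B_i$ converges, we may charge $\poly(b_i)$ write operations to each origin of level $i$, for a total of $\calO(U)$.

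Outside visits, the write operations are the following.
\begin{itemize}
\item Rebuilding a $1$-block, or a tree with $L\le7$, costs $\calO(1)$ per update.
\item An ordinary round costs $\poly(b_\ell)$, which we charge to an origin that it destroys.
\item A resizing round costs $\calO(1)$ if $L=8$.
Otherwise, it costs $\poly(b_L)\le N$, and $\Omega(N)$ updates have occurred since the previous one.
\item Raising a signal $\sigma_i$ to a new value $t$ makes the $t$-front of some origin advance.
By statement~\ref{st:excess} and Lemma~\ref{lem:front}, this happens $\poly(b_i)$ times per origin.
\end{itemize}

A visit of an $m$-block, decided at the root of its parent block $y$, costs $\calO(b_{m+1})$.
We distinguish three cases.
\begin{itemize}
\item The coin showed heads.
These visits have an expected cost of $\calO(\sum_m b_{m+1}^{-1})=\calO(1)$ per update.
\item The coin showed tails, and the same pass has visited $y$.
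We charge our visit to that of $y$.
Since $b_{m+2}\ge2b_{m+1}$, these charges at most double the total bound.
\item The coin showed tails, and the pass has not visited $y$.
Then $m+1\le L-4$, so the pass tossed an earlier coin to decide whether to visit $y$, and $\sigma_{m-1}(y)$ was already positive at that time.
Whatever the past, a coin tossed in this situation shows heads with probability $b_{m+2}^{-2}$, and $\mathsf{V}_1$ then destroys an origin of level $m-1$.
The expected number of such tosses is thus at most $b_{m+2}^2$ times the expected number of origins of that level.
This is again a charge of $\poly(b_{m-1})$ per origin.
\end{itemize}
This proves statement~\ref{st:writes}.

Only this analysis of visits depends on the coins.
If we let every coin show heads, we obtain a deterministic algorithm whose visits cost $\calO(b_{L-3})$ write operations per update.
Since $b_{L-1}=\calO(\log n)$, this is $\calO(\log^{1/C^2}n)$.
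The constant $C$ may be taken as large as we wish, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
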